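\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\Et}{E_{\mathrm{tot}}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
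\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title{On the Absence of Ostwald Ripening in a Navier-Stokes/Cahn-Hilliard System\\ with Degenerate Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the diffuse interface model of Abels, Garcke and Gr\"un for two incompressible fluids with different densities in two and three dimensions, with the degenerate mobility $1-\p^2$ and the double obstacle potential. We prove that it shows no Ostwald ripening on any time scale. For every weak solution, the total volume exchanged between drops that do not touch is at most a constant times the interface width times the initial energy, however long the time interval is. No smallness, additional regularity or preparation of the data is assumed. As a consequence, configurations of drops of different sizes that are held in place by the container are stable for all times, although ripening would lower their energy. The proof uses a multiscale modification of the volume whose time derivative is bounded by the energy dissipation itself instead of its square root.
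\end{abstract}

\noindent{\bf Key words:} Two-phase flow, Cahn-Hilliard equation, degenerate mobility, double obstacle potential, Ostwald ripening, long-time behavior

\noindent{\bf AMS-Classification:} Primary: 76T99; Secondary: 35B35, 35B40, 35K65, 35Q35, 76D45

\section{Introduction}

Drops of an incompressible fluid which are immersed in a second, immiscible fluid keep their volumes as long as they do not touch. Sharp interface models have this property by construction. Phase field models, beginning with ``Model H'' of Hohenberg and Halperin \cite{HH77}, can also describe what happens when drops do touch. But they contain a diffusive flux, and they conserve only the total volume of each fluid. If the mobility is bounded from below, material diffuses from small drops through the bulk into large ones. For the Cahn-Hilliard equation this Ostwald ripening is governed by the Mullins-Sekerka flow, see Alikakos, Bates and Chen \cite{ABC94}. The related shrinkage of drops is a well-known source of errors in simulations of two-phase flow, see Yue, Zhou and Feng \cite{YZF07}.

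The usual remedy is a mobility that vanishes in the pure phases. We study it in the model of Abels, Garcke and Gr\"un \cite{AGG12}, which in $Q_T=\Omega\times(0,T)$ reads
\begin{subequations}\label{system}
\begin{align}
 \partial_t(\rho\bv)+\di\big(\bv\otimes(\rho\bv+\tfrac{\tilde\rho_2-\tilde\rho_1}{2}\bJ)\big)
   &-\di(2\eta(\p)D\bv)+\nabla p \nonumber\\
   &=-\e\di(\nabla\p\otimes\nabla\p), \label{momentum}\\
 \di\bv&=0,\\
 \partial_t\p+\bv\cdot\nabla\p&=-\di\bJ,\\
 \bJ=-m_0\,m(\p)\nabla\mu,\qquad \mu&=-\e\Delta\p+\e^{-1}\Psi'(\p).
\end{align}
\end{subequations}
On $\partial\Omega$ we prescribe $\bv=0$ and $\partial_n\p=\bJ\cdot n=0$, and the initial values are $(\bv_0,\p_0)$. The unknowns are the velocity $\bv$, the pressure $p$ and the order parameter $\p$, where $\frac{1+\p}2$ is the volume fraction of the second fluid. The density is $\rho=\frac{1-\p}2\tilde\rho_1+\frac{1+\p}2\tilde\rho_2$, and $D\bv$ is the symmetric gradient. The constant $\e>0$ measures the interface width and $m_0>0$ the strength of diffusion. We take
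\begin{equation}\label{potential}
 m(\p)=1-\p^2,\qquad \Psi(\p)=\tfrac12(1-\p^2)\qquad\text{for }|\p|\le1 ,
\end{equation}
i.e., the double obstacle or deep quench potential. The energies are
\begin{equation*}
 \Ef(\p)=\int_\Omega\Big(\frac\e2|\nabla\p|^2+\frac{\Psi(\p)}{\e}\Big)dx,\qquad
 \Et(\p,\bv)=\Ef(\p)+\int_\Omega\rho\frac{|\bv|^2}2\,dx .
\end{equation*}

Weak solutions were constructed by Elliott and Garcke \cite{EG96} without flow and by Abels, Depner and Garcke \cite{ADG13} for the full system. See Conti, Giorgini and Ricchi \cite{CGR26} for recent existence theory. The reason given in \cite{ADG13} for studying degenerate mobilities is that they prevent Ostwald ripening. This rests on formal asymptotics: by Cahn, Elliott and Novick-Cohen \cite{CEN96} and by \cite{AGG12}, only diffusion along the interface should survive as $\e\to0$. The question is delicate. For the quartic double well potential, the asymptotics of Dai and Du \cite{DD14} and of Lee, M\"unch and S\"uli \cite{LMS16} show that bulk diffusion persists in spite of the degeneracy. Moreover, an expansion on one time scale says nothing about slower ones.

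The known rigorous tools do not decide the question. The energy inequality bounds the integral of $|\bJ|$ over $Q_T$ only by a multiple of $\sqrt{\e m_0T}$. Finite speed of propagation for degenerate fourth order equations, see Bernis \cite{Ber96a} and Bertsch et al.\ \cite{BDGG98}, keeps supports apart only for a finite time. The bounds of Kohn and Otto \cite{KO02} limit the rate of coarsening but do not stop it. Closest to our topic are the studies of steady drops by Laugesen and Pugh \cite{LP02} for thin film equations and by Carlen, Novick-Cohen and Peres Hari \cite{CNP23} for the choice \eqref{potential}. The latter authors construct radial steady states and note that drops of different sizes can be pasted together.

In this paper we show that the degenerate mobility does prevent ripening for \eqref{system}, \eqref{potential}. If $V_i(t)$ are the volumes of drops, or of groups of drops, which do not touch each other between the times $t_1$ and $t_2$, then every weak solution satisfies
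\begin{equation*}
 \sum_i|V_i(t_2)-V_i(t_1)|\le C\,(1+m_0^{-1/2})\,\e\,\Et(\p_0,\bv_0).
\end{equation*}
The constant does not depend on $t_1$, $t_2$, or on the number, shape and motion of the drops, see Theorem \ref{thm:main}. In Theorem \ref{thm:stable} we use the method to show that, for fixed small $\e$, coarsening stops forever for an open set of initial data in suitable containers. To our knowledge both results are new also for the Cahn-Hilliard equation without flow.

Let us describe the idea for $\e=1$, with $u=1+\p$ and $\nu=\Delta u+u=1-\mu$. On a nearly flat interface $\nu\approx1$, whereas $\nu\approx0$ in a thin film, by which we mean a region where $u$ is small. Material that passes from a drop into a film should therefore dissipate a fixed amount of energy per unit volume. This cannot be seen in the gap between the drops, since there are steady satellites such as $u=h(1+\cos x_1)$, $|x_1|\le\pi$, of every height, and they can carry material across the gap. The dissipation takes place in necks of unknown position and arbitrarily small width. We therefore decompose $u$ dyadically in its values, and in space on the matching scale $\sqrt u$. Each piece has a mass $M_\alpha$ and a mean value $\nu_\alpha$ of $\nu$, and we replace the volume by $\sum_\alpha M_\alpha G(\nu_\alpha)$, where $G=0$ near $0$ and $G=1$ near $1$. Since $\Delta+1$ is linear and symmetric, the first variation of this functional is locally constant on every steady state, including all satellites. We show that its gradient is controlled by the dissipation. This step uses that $\Psi$ is quadratic, and we make no claim for other potentials.

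Section 2 collects notation and standard estimates. In Subsection 3.1 we recall the notion of weak solution and state the theorems. Subsection 3.2 describes the local structure of functions with finite dissipation. The modified volume is studied in Subsection 3.3, where Theorem \ref{thm:main} is proved, and Subsection 3.4 contains the proof of Theorem \ref{thm:stable}.

\section{Preliminaries and Notation}

Throughout, $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with smooth boundary. We write $s_+=\max\{s,0\}$, $\|\cdot\|_s$ for the $L^s$-norm and $\fint$ for mean values. The space $L^2_\sigma(\Omega)$ is the $L^2$-closure of the solenoidal test fields, and $BC_w$ stands for bounded weakly continuous functions. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\Omega$, and $a\sim b$ means $ca\le b\le Ca$. We will use the truncations $H_k(s)=\min\{1,(ks-1)_+\}$.

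\medskip\noindent{\bf The rescaled domain:}
Let $U=\e^{-1}\Omega$ and $B_r(x)=\{y\in\ol U:|y-x|<r\}$ for $x\in\ol U$. There is an $r_0=r_0(\Omega)>0$ such that the following scale invariant facts hold for all $r\le r_0/\e$. We always assume $\e\le r_0/4$.

The set $B_r=B_r(x)$ is star-shaped with respect to a ball of radius comparable to $r$. Hence it is connected, $|B_r|\sim r^d$, and the embeddings of Sobolev and Morrey hold with uniform constants. In particular
\begin{equation}\label{poincare}
 \Big(\fint_{B_r}\Big|h-\fint_{B_r}h\Big|^6\Big)^{1/3}\le Cr^2\fint_{B_r}|\nabla h|^2 .
\end{equation}
There is a \emph{Neumann cut-off} for $B_r$, i.e., a function $\chi\in C^\infty(\ol U;[0,1])$ with support in $B_r$ such that $\chi=1$ on $B_{r/2}$, $\partial_n\chi=0$ and $|\nabla^i\chi|\le Cr^{-i}$ for $i\le3$. To obtain it, compose an ordinary cut-off with a smooth map that moves points by at most $r/100$ along the normals and projects a thinner collar onto $\partial U$.

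\begin{lemma}\label{lem:elliptic}
Let $h\in H^2(U)$ with $\partial_nh=0$, and let $r\le r_0/\e$. Then:
\begin{align*}
 (i)\quad&\sup_{B_{r/2}}h\le C\inf_{B_{r/2}}h+Cr^2\Big(\fint_{B_r}|\Delta h|^{7/4}\Big)^{4/7}\quad\text{if }h\ge0,\\
 (ii)\quad&\fint_{B_{r/2}}|\nabla^2h|^s\le Cr^{-2s}\sup_{B_r}|h|^s+C\fint_{B_r}|\Delta h|^s\quad\text{for }s=3,6,\\
 (iii)\quad&|\nabla h(x)|\le\frac Cr\sup_{B_r(x)}|h|+C\int_{B_r(x)}\frac{|\Delta h(y)|}{|x-y|^{d-1}}\,dy\quad\text{for a.e. }x.
\end{align*}
\end{lemma}
\noindent
Even reflection in normal coordinates leads to a uniformly elliptic equation in divergence form with Lipschitz coefficients. So these are interior estimates. For $(i)$ and $(ii)$ see \cite[Theorems 8.17, 8.18, 9.11 and Lemma 9.16]{GT01}. Estimate $(iii)$ follows from the gradient bound for Green's function in \cite{GW82}.

\medskip\noindent{\bf Maximal function:}
We set
\[
 h^*(x)=\sup_{0<r\le1}\Big(\fint_{B_r(x)}|h|^{7/4}\Big)^{4/7}.
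\]
By the Hardy-Littlewood theorem, $\|h^*\|_s\le C\|h\|_s$ for $s=2,3$. Moreover $|h|\le h^*$ almost everywhere. For $r\le1$, summation over dyadic annuli bounds the integral in $(iii)$ by $Cr(\Delta h)^*(x)$.

\medskip\noindent{\bf Sets of finite perimeter:}
For $A\subset\Omega$ let $\Per(A)$ be the perimeter relative to $\Omega$, and let $\p_A$ equal $1$ on $A$ and $-1$ elsewhere. We use the theorem of Modica and Mortola in the following form, see \cite{Mod87,BE91}. As $\e\to0$, sequences with $|\p|\le1$ and bounded free energy are precompact in $L^1(\Omega)$, their limits are of the form $\p_A$, and $\Ef$ $\Gamma$-converges in $L^1(\Omega)$ to $\frac\pi2\Per(A)$.

\section{Absence of Ostwald Ripening}

\subsection{Assumptions and Main Theorems for Weak Solutions}

\begin{assumption}\label{assumption}
The numbers $\e$, $m_0$, $\tilde\rho_1$, $\tilde\rho_2$ are positive, $m$ and $\Psi$ are given by \eqref{potential}, and $\eta$ is continuous and bounded with $\eta\ge c_0>0$. We abbreviate
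\[
 K=1+(c_0m_0)^{-1/2}.
\]
\end{assumption}

\begin{definition}\label{def:weak}
Let $T\in(0,\infty)$, $\bv_0\in L^2_\sigma(\Omega)$ and $\p_0\in H^1(\Omega)$ with $|\p_0|\le1$. A weak solution of \eqref{system} consists of
\begin{align*}
 &\bv\in BC_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega)^d),\\
 &\p\in BC_w([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))\quad\text{with }|\p|\le1,\ \partial_n\p=0,\\
 &\bJ=\sqrt{m_0m(\p)}\,\widehat\bJ\quad\text{with }\widehat\bJ\in L^2(Q_T)^d .
\end{align*}
We require that the initial values are attained, that \eqref{momentum} holds when tested with solenoidal test fields, and that
\begin{align}
 \int_{Q_T}\p\,\partial_t\zeta+(\bJ+\p\bv)\cdot\nabla\zeta\,dx\,dt&=0,\label{weak1}\\
 \int_{Q_T}\bJ\cdot\bpsi\,dx\,dt&=m_0\int_{Q_T}\mu\di(m(\p)\bpsi)\,dx\,dt\label{weak2}
\end{align}
with $\mu=-\e\Delta\p-\p/\e$, for all $\zeta\in C_0^\infty((0,T);C^1(\ol\Omega))$ and all bounded $\bpsi\in L^2(0,T;H^1(\Omega)^d)$ with $\bpsi\cdot n=0$. Finally, for all $t\in[0,T)$,
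\begin{equation}\label{energy}
 \Et(\p(t),\bv(t))+I(t)\le\Et(\p_0,\bv_0),\qquad I(t):=\int_{Q_t}2\eta(\p)|D\bv|^2+|\widehat\bJ|^2 .
\end{equation}
\end{definition}

By \cite[Theorem 3.5]{ADG13}, a weak solution exists for all such data and every $T$. The factor $m_0$ is removed by rescaling time. The Neumann condition is inherited from the approximations used there, which converge weakly in $L^2(0,T;H^2(\Omega))$.

To speak of drops we average $\p$ on the scale of the interface width:
\[
 \ol\p(x,t)=\frac{\int_\Omega(2\e-|x-y|)_+\,\p(y,t)\,dy}{\int_\Omega(2\e-|x-y|)_+\,dy}.
\]
Since $\p\in C([0,T];L^2(\Omega))$, this function is continuous on $\ol\Omega\times[0,T]$.

\begin{theorem}\label{thm:main}
There are $\delta_*,\e_0,C>0$, depending only on $\Omega$, with the following property. Let Assumption \ref{assumption} hold with $\e\le\e_0$, let $(\bv,\p,\bJ)$ be any weak solution, and let $0\le t_1<t_2<T$. Denote by $\cS_1,\cS_2,\dots$ the connected components of
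\[
 \cS=\{(x,t)\in\ol\Omega\times[t_1,t_2]:\ol\p(x,t)>-1+\delta_*\},
\]
by $\cS_i(t)$ and $\cS(t)$ the time slices, and set $V_i(t)=\int_{\cS_i(t)}\frac{1+\p(t)}2\,dx$. Then
\begin{equation}\label{mainestimate}
 \sum_i|V_i(t_2)-V_i(t_1)|\le CK\e\,\Et(\p_0,\bv_0).
\end{equation}
Moreover $\int_{\Omega\setminus\cS(t)}\frac{1+\p(t)}2\,dx\le C\e\,\Et(\p_0,\bv_0)$ for all $t\in[t_1,t_2]$.
\end{theorem}

A component $\cS_i$ is the history of one drop, or of a group of drops which are related by coalescence and pinch-off. The two degenerate scalings of \cite{AGG12}, $m_0\sim1$ and $m_0\sim\e^{-1}$, are both covered with bounded $K$.

Theorem \ref{thm:main} does not prevent drops from drifting together. To rule this out we consider drops which are held in place by the container. Let $A$ be the union of sets $A_1,\dots,A_N\subset\Omega$ of finite perimeter whose mutual distances exceed $4\lambda_0>0$. Put
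\[
 \chi_i=\min\{1,(2-\dist(\cdot,A_i)/\lambda_0)_+\},\qquad W=\{x\in\ol\Omega:\dist(x,A)\ge\lambda_0\},
\]
and, for a constant $\Lambda>0$,
\[
 V^i(\p)=\int_\Omega\chi_i\frac{1+\p}2\,dx,\qquad \Pi(\p)=\Lambda\sum_{i=1}^N\big|V^i(\p)-|A_i|\big| .
\]

\begin{definition}
We call $A$ pinned if there are $\Lambda,\lambda>0$ such that
\begin{equation}\label{pinned}
 \tfrac\pi2\Per(A')+\Pi(\p_{A'})>\tfrac\pi2\Per(A)\qquad\text{whenever }0<\|\p_{A'}-\p_A\|_1\le2\lambda .
\end{equation}
In this case we set
\[
 \cK=\{\p\in H^1(\Omega):|\p|\le1,\ \|\p-\p_A\|_1\le2\lambda\},\qquad e_\e=\min_{\cK}(\Ef+\Pi).
\]
\end{definition}

Condition \eqref{pinned} is the penalized form of strict local minimality of the perimeter when the volume of \emph{each} drop is prescribed.

\begin{theorem}\label{thm:stable}
Let $A$ be pinned. There are $c,C>0$ and a function $\omega$ with $\omega(\e)\to0$ as $\e\to0$, depending only on $\Omega$, the sets $A_i$ and $\lambda_0,\lambda,\Lambda$, with the following property. Let Assumption \ref{assumption} hold with $K\e\le c$, let $\p_0\in\cK$ and
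\[
 X_0:=\Et(\p_0,\bv_0)+\Pi(\p_0)-e_\e\le c\,\e^{d-1}.
\]
Then every weak solution, for every $T$, satisfies for all $t\in[0,T)$
\begin{gather*}
 \ol\p(\cdot,t)<-1+\delta_*\ \text{ on }W,\qquad \|\p(t)-\p_A\|_1\le\omega(\e),\\
 \sum_{i=1}^N|V^i(\p(t))-V^i(\p_0)|\le CK\e X_0 .
\end{gather*}
\end{theorem}

The admissible data contain a neighborhood, in the energy space, of the minimizers of $\Ef+\Pi$ with the fluid at rest.

\begin{remark}\upshape
Pinned drops can have arbitrary radii. Let $\Sigma_i$ be circular cones with vertices $z_i$ which are narrower than a half-space, and let the balls $\{|x-z_i|<2R_i\}$ be disjoint. Suppose that in the $i$-th ball $\Omega$ arises from $\Sigma_i$ by rounding off the tip within $\{|x-z_i|<R_i/2\}$. Then the union of the sets $A_i=\{x\in\Omega:|x-z_i|<R_i\}$ is pinned, for small $\lambda_0$ and any $\Lambda>\frac\pi2(d-1)/\min_iR_i$.

Otherwise the left side of \eqref{pinned} has minimizers $A^k\ne A$ under the constraint $|A^k\triangle A|\le1/k$. In any ball that avoids the spherical caps we may compare $A^k$ with the set obtained by replacing it by $A$ there. The resulting density estimates, cf.\ \cite[Chapter 21]{Mag12}, show that for large $k$ the sets $A^k$ and $A$ agree outside any given neighborhood of the caps. After restoring the tips, $A^k$ thus consists of subsets of the cones. By Lions and Pacella \cite{LP90}, the spherical sector is the only set of least relative perimeter in $\Sigma_i$ for its volume. Its perimeter has derivative $(d-1)/R_i$ with respect to the volume at radius $R_i$. The choice of $\Lambda$ forces $A^k=A$ for large $k$, a contradiction.

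If $R_1<R_2$, moving volume from $A_1$ to $A_2$ lowers the perimeter to first order. So the stability in Theorem \ref{thm:stable} does not come from local minimality under the constraint on the total volume.
\end{remark}

\begin{remark}\upshape
The proofs use \eqref{weak1}--\eqref{energy} but not \eqref{momentum}. Hence both theorems hold, with $K=1$, for solutions of the degenerate Cahn-Hilliard equation that satisfy \eqref{weak1}--\eqref{energy} with $\bv=0$. By symmetry they also hold for drops of the first fluid.
\end{remark}

\subsection{Rescaling and Dissipation Estimates}

For $u\in H^2(U)\subset C(\ol U)$ with $0\le u\le2$ and $\partial_nu=0$ we write
\[
 m=u(2-u),\qquad\nu=\Delta u+u,\qquad P=\{x\in\ol U:0<u(x)<2\}.
\]
Almost everywhere outside $P$ we have $\nabla u=0$ and $\nu=u$. Quotients such as $|\nabla u|^2/m$ are set to zero there. We call $u$ \emph{admissible} if $\nu$ is weakly differentiable in $P\cap U$ and
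\[
 \cD(u):=\int_Ug^2<\infty,\qquad\text{where }g=\sqrt m\,|\nabla\nu|\text{ in }P,\quad g=0\text{ elsewhere}.
\]
We also put $\cE(u)=\frac12\int_U(|\nabla u|^2+m)$.

Given a weak solution, we define
\[
 u(x,t)=1+\p(\e x,\e^3t/m_0),\qquad
 \bF=\e^2\big(m_0^{-1/2}\sqrt{2-u}\;\widehat\bJ+m_0^{-1}\sqrt u\;\bv\big),
\]
where $\widehat\bJ$ and $\bv$ are evaluated at the same point as $\p$. From now on $x$ and $t$ denote the rescaled variables. Then $\Ef(\p)=\e^{d-1}\cE(u)$, $\mu=(1-\nu)/\e$, and \eqref{weak1} is the weak form of
\begin{equation}\label{continuity}
 \partial_tu+\di(\sqrt u\,\bF)=0\quad\text{in }U,\qquad\sqrt u\,\bF\cdot n=0\quad\text{on }\partial U .
\end{equation}
By separability, for almost every time \eqref{weak2} holds without the time integral for all $\bpsi\in(H^2\cap H^1_0)(\Omega)^d$. We may then choose $\bpsi=\bpsi_0/m(\p)$ with a test field $\bpsi_0$ supported in $\{|\p|<1\}$. This gives $\widehat\bJ=-\sqrt{m_0m(\p)}\,\nabla\mu$ in that set. Hence $u(t)$ is admissible for almost all $t$. With $\cI(t)=\e^{1-d}I(\e^3t/m_0)$, a change of variables and the inequalities of Korn and Poincar\'e in $\Omega$ yield
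\begin{equation}\label{action}
 \int_0^t\cD(u)\,d\tau\le\cI(t),\qquad\int_0^t\|\bF\|_2^2\,d\tau\le CK^2\,\cI(t).
\end{equation}

In the rest of this subsection $u$ is a fixed admissible function, $\cD=\cD(u)$, and
\[
 w=(|\nu|-4)_+,\qquad f=g^2+(w^*)^3,\qquad\Xi=1+|\nabla^2u|+\frac{|\nabla u|^2}u .
\]
The first lemma is in the spirit of the interpolation inequalities of Bernis \cite{Ber96b} and Gr\"un \cite{Gru01}. It matters for us that $(ii)$ contains no additive constant.

\begin{lemma}\label{lem:bernis}
The following estimates hold:
\[
 (i)\quad|\nu|^3+\frac{|\nabla u|^6}{m^3}\le C(1+f)\ \text{ a.e. in }U,\qquad\qquad(ii)\quad\int_Uf\le C\cD .
\]
\end{lemma}
\begin{proof}
ad $(i)$: We have $|\Delta u|\le6+w$. Apply Lemma \ref{lem:elliptic} $(i)$ and $(iii)$ to $h=u$ and to $h=2-u$. For $r\le1$ this gives
\[
 |\nabla u(x)|\le C\big(h(x)/r+r(1+w^*(x))\big).
\]
We choose $r^2=h(x)/(2+2w^*(x))$ and use $\min\{u,2-u\}\le m$ to obtain
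\begin{equation}\label{glaeser}
 |\nabla u|^2\le Cm\,(1+w^*)\quad\text{a.e. in }U .
\end{equation}
Together with $|\nu|\le4+w^*$ this proves $(i)$.

ad $(ii)$: For $L>0$ let $z=\min\{w,L\}$ and $h=\operatorname{sign}(\nu)\,wz$. Then $h\in L^2(U)$, $h=0$ a.e.\ outside $P$, and $|\nabla h|\le2z|\nabla\nu|$ in $P$. We multiply $\Delta u$ by $hH_k(m)\in H^1(U)$ and integrate by parts. The term containing $\nabla H_k(m)$ is bounded by $C\int_{\{0<m<2/k\}}|h|\,|\nabla u|^2/m$. It tends to zero as $k\to\infty$ by \eqref{glaeser}, because $w^*\in L^2(U)$. Since $h\Delta u\ge wz(w+2)$, we arrive at
\begin{equation}\label{Yestimate}
 Y:=\int_Uwz(w+2)\le2\int_Pz\,g\,\frac{|\nabla u|}{\sqrt m}\le C\cD^{1/2}\Big(\int_Uz^2(1+w^*)\Big)^{1/2}.
\end{equation}
Note that $Y<\infty$. Split $w=w_1+w_2$, where $w_1=w$ on $\{w\le L\}$ and $w_1=0$ elsewhere. Then
\[
 \|z\|_2^2\le Y,\quad\|w_1\|_3^3\le\|z\|_3^3\le Y,\quad\|z\|_4^4\le LY,\quad\|w_2\|_2^2\le Y/L ,
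\]
and therefore
\[
 \int_Uz^2w^*\le\|z\|_3^2\,\|w_1^*\|_3+\|z\|_4^2\,\|w_2^*\|_2\le CY .
\]
Now \eqref{Yestimate} gives $Y\le C\cD$. Letting $L\to\infty$ we get $\|w^*\|_3^3\le C\|w\|_3^3\le C\cD$.
\end{proof}

The natural length scale at a point is $\sqrt u$. Let $\kappa\in(0,\frac1{16}]$, $\gamma\in(0,1]$ and $R\ge20$. For $x$ with $0<u(x)\le1$ we put
\[
 \ell(x)=\kappa\sqrt{u(x)},\qquad B^x=B_{\ell(x)/2}(x),\qquad\nu^x=\fint_{B^x}\nu .
\]
We call such a point \emph{regular} if $\fint_{B_r(x)}f\le\gamma$ for all $r\in[\ell(x),R]$, and \emph{irregular} otherwise. For a ball $B$ we write $sB$ for the concentric ball with $s$ times the radius.

\begin{lemma}\label{lem:regular}
The constants $\kappa,\gamma,R$ and further constants $\delta\in(0,\frac18]$ and $\e_0\in(0,\frac{r_0}{20R}]$ can be chosen, depending only on $\Omega$, such that for $\e\le\e_0$:
\begin{enumerate}
 \item[(i)] If $x$ is regular, then $u\sim m\sim u(x)$ on $B^x$, and
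 \[
  \Big(\fint_{B^x}|\nu-\nu^x|^6\Big)^{1/3}\le C\fint_{B^x}g^2,\qquad\fint_{\frac12B^x}\Xi^6\le C .
 \]
 \item[(ii)] If $x$ is regular and $u(x)\ge\frac14$, then $\nu^x\ge2\delta$.
 \item[(iii)] The set $\mathcal B$ of irregular points satisfies $\int_{\mathcal B}\Xi^3\le C\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
ad $(i)$: We only use $\fint_{2B^x}f\le1$, so the constants do not depend on $\gamma$ and $R$. By Lemma \ref{lem:bernis} $(i)$ we have $\fint_{2B^x}|\Delta u|^3\le C$. Lemma \ref{lem:elliptic} $(i)$ for $u$ and $2-u$ yields
\[
 u(x)\le\sup_{B^x}u\le C\inf_{B^x}u+C\kappa^2u(x),\qquad1\le C\inf_{B^x}(2-u)+C\kappa^2 ,
\]
with $C$ independent of $\kappa$. We fix $\kappa$ such that $C\kappa^2\le\frac12$. Then $u\sim m\sim u(x)\sim\ell(x)^2$ on $B^x$, and the estimate for $\nu-\nu^x$ follows from \eqref{poincare}. In particular $\fint_{B^x}|\Delta u|^6\le C$. Parts $(ii)$ and $(iii)$ of Lemma \ref{lem:elliptic} now give $\fint_{\frac12B^x}|\nabla^2u|^6\le C$ and $|\nabla u|\le C\ell(x)$ on $\frac12B^x$.

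ad $(ii)$: Suppose that no choice works. Then for every large $k$ there are $\e_k\le r_0/(20k)$, an admissible $u_k$ and a point $x_k$, regular for $R=k$ and $\gamma=1/k$, such that $\frac14\le u_k(x_k)\le1$ and $\nu_k^{x_k}<2/k$. We move $x_k$ to the origin. Along a subsequence the domains converge locally smoothly to $\R^d$ or to a half-space. The integrals of $f_k$ over bounded sets tend to zero, so $u_k$ is locally bounded in $W^{2,3}$ up to the boundary. Hence a subsequence converges locally uniformly, and weakly in $W^{2,3}_{\rm loc}$, to a limit $u$ which satisfies the Neumann condition. In the case of a half-space we extend $u$ by even reflection.

We obtain $u\colon\R^d\to[0,2]$ with $\frac14\le u(0)\le1$ and $|\Delta u+u|\le4$. In particular $u$ is $C^1$ and Lipschitz. Since $g_k\to0$, the function $\Delta u+u$ is locally constant on $\{0<u<2\}$. Let $\mathcal C$ be the component of this set that contains $0$. By $(i)$ it contains the limit of the balls $B^{x_k}$. Thus
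\begin{equation}\label{liouville}
 \Delta u+u=\text{const}\le0\quad\text{in }\mathcal C .
\end{equation}

We claim that $u=2$ on $\partial\mathcal C$. If $u$ vanished at a point of $\partial\mathcal C$, a small ball in $\mathcal C$ nearby would touch $\partial\mathcal C$ at a zero of $u$. As $u$ is positive and superharmonic in $\mathcal C$, Hopf's lemma would give $\nabla u\ne0$ there. This is impossible at a minimum.

Therefore the function $\tilde u$ which equals $u$ in $\mathcal C$ and $2$ elsewhere is Lipschitz and superharmonic in $\R^d$. For $\tau>0$ let $y_\tau$ be a minimum point of $\tilde u+\tau|x|^2$. Then $\tilde u(y_\tau)\le1$, so $y_\tau\in\mathcal C$, and \eqref{liouville} gives $u(y_\tau)\le-\Delta u(y_\tau)\le2d\tau$. Let $B$ be a ball around $y_\tau$ of a fixed radius, so large that its first Dirichlet eigenvalue $\lambda_B$ is less than $1$. We have $\fint_B\tilde u\le2d\tau$. By Lipschitz continuity, $\tilde u<2$ on $\ol B$ for small $\tau$, which means $\ol B\subset\mathcal C$. Testing \eqref{liouville} with the positive eigenfunction $e$ gives
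\[
 0\ge\int_Be\,(\Delta u+u)\ge(1-\lambda_B)\int_Be\,u>0 ,
\]
a contradiction.

ad $(iii)$: For $x\in\mathcal B$ take the largest $r\in[\ell(x),R]$ with $\fint_{B_r(x)}f\ge\gamma$. By Vitali's lemma there are disjoint balls $B_i$ of this kind, with centers $x_i$ and radii $s_i$, such that the $5B_i$ cover $\mathcal B$. Hence
\[
 |\mathcal B|\le C\sum_i|B_i|\le C\int_Uf\le C\cD .
\]
In view of Lemma \ref{lem:bernis} it only remains to estimate $\nabla^2u$.

If $20s_i\le R$, then $\fint_{20B_i}f\le1$ by maximality. Since $u(x_i)\le\kappa^{-2}s_i^2$, Lemma \ref{lem:elliptic} gives first $\sup_{10B_i}u\le Cs_i^2$ and then $\int_{5B_i}|\nabla^2u|^3\le C|B_i|$. If $20s_i>R$, then $u\le2s_i^2$, and Lemma \ref{lem:elliptic} $(ii)$ gives $\int_{5B_i}|\nabla^2u|^3\le C|B_i|+C\int_{10B_i}f$. The balls of the second type have comparable radii, so the corresponding $10B_i$ have bounded overlap. Summation over $i$ proves $(iii)$.
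\end{proof}

From now on these constants are fixed and $\e\le\e_0$. Let $\ol u$ be the rescaled version of $1+\ol\p$, i.e., the average of $u$ with the kernel $(2-|x-y|)_+$. The \emph{film zone} is
\[
 Z=\big\{x\in\ol U:\dist(x,\{\ol u\le2\delta_*\})<\tfrac18\big\}.
\]
The first part of the next lemma is an integral version of Caffarelli's nondegeneracy argument for the obstacle problem \cite{Caf98}.

\begin{lemma}\label{lem:film}
If $\delta_*=\delta_*(\Omega)>0$ is small enough, then
\[
 (i)\quad\big|Z\cap\{\nu>\tfrac\delta2\ \text{ or }\ u>\tfrac14\}\big|\le C\cD,\qquad\qquad(ii)\quad\int_Zu\le C\cE(u).
\]
Estimate $(ii)$ holds for all $u\in H^1(U)$ with $0\le u\le2$.
\end{lemma}
\begin{proof}
Let $z$ run through a maximal $\frac18$-separated subset of $\{\ol u\le2\delta_*\}$. The balls $B_{1/4}(z)$ cover $Z$, the balls $B_1=B_1(z)$ have bounded overlap, and $\fint_{B_1}u\le C\delta_*$.

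ad $(i)$: It suffices to bound the measure of the part of the set in $B_{1/4}$ by $C\int_{B_1}f$. This is trivial if $\int_{B_1}f\ge1$. Otherwise $\|\nabla u\|_{L^6(B_1)}\le C$ by Lemma \ref{lem:bernis}. Let $\chi$ be a Neumann cut-off for $B_{1/2}$ and $\phi=\tau(1-\chi)^2$, where $\tau\in(0,\frac\delta{16}]$ is fixed such that $|\Delta\phi|\le\frac\delta{16}$. By Morrey's embedding we can choose $\delta_*$ so small that $u<\tau$ on $B_1$.

Let $\Theta\colon\R\to[0,1]$ be Lipschitz with $\Theta=0$ on $(-\infty,\frac\delta4]$ and $\Theta=1$ on $[\frac\delta2,\infty)$. Put $h=\Theta(\nu)^2H_k(u-\phi)$ in $B_1$ and $h=0$ elsewhere. The support of $h$ is a compact subset of $P\cap\ol{B_{1/2}}$, so $h\in H^1(U)$. On $\{h>0\}$ we have $|\nabla\phi|^2\le C\phi\le Cu$, and hence
\[
 \Delta(u-\phi)=\nu-u-\Delta\phi\ge\tfrac\delta8,\qquad|\nabla(u-\phi)|^2\le Cm\,(1+f^{1/3}).
\]
We integrate by parts and drop the term with $H_k'$, which is nonpositive:
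\begin{align*}
 \frac\delta8\int h\le-\int\nabla h\cdot\nabla(u-\phi)
 &\le C\int\sqrt h\,|\nabla\nu|\,|\nabla(u-\phi)|\\
 &\le C\Big(\int_{B_1}g^2\Big)^{1/2}\Big(\int h+\int_{B_1}f\Big)^{1/2}.
\end{align*}
Thus $\int h\le C\int_{B_1}f$. Now let $k\to\infty$, and recall that $\phi=0$ on $B_{1/4}$ and that $\nu=0$ a.e.\ on $\{u=0\}$.

ad $(ii)$: We may assume $\fint_{B_1}u\le\frac12$. Then $|B_1\cap\{u\ge1\}|\le C\int_{B_1}|\nabla u|^2$ by Poincar\'e's inequality. On $\{u<1\}$ we have $u\le m$.
\end{proof}

\subsection{An Almost Conserved Volume Functional}

We first decompose the range of $u$. Let $\vartheta\ge0$ be smooth and positive exactly on $(\frac12,2)$. For $s>0$ set
\[
 \theta_j(s)=\frac{\vartheta(2^js)^6}{\sum_{i\in\mathbb Z}\vartheta(2^is)^6}\quad(j\ge1),\qquad\theta_0=1-\sum_{j\ge1}\theta_j,\qquad T_j(s)=s\,\theta_j(s),
\]
and extend all these functions by zero. For $j\ge1$ the function $\theta_j$ is positive exactly on $(2^{-j-1},2^{-j+1})$. Moreover $\theta_0=0$ on $[0,\frac12]$ and $\theta_0=1$ on $[1,\infty)$.

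Next we decompose space on the scale $\ell_j=2^{-j/2}\kappa/32$, $j\ge0$. Let $\{y_{jk}\}_k$ be a maximal $\ell_j/4$-separated subset of $\ol U$, let $\chi_{jk}$ be Neumann cut-offs for $B_{\ell_j/2}(y_{jk})$, and let $\xi_{jk}=\chi_{jk}^6/\sum_l\chi_{jl}^6$. For each $j$ this is a partition of unity with bounded overlap and $\partial_n\xi_{jk}=0$. Because of the sixth powers,
\begin{equation}\label{roots}
 |T_j^{(i)}(s)|\le Cs^{1-i}\theta_j(s)^{1/2},\qquad|\nabla^i\xi_{jk}|\le C\ell_j^{-i}\xi_{jk}^{1/2}\qquad(0\le i\le3).
\end{equation}

For $\alpha=(j,k)$ we call $j$ the level of $\alpha$. Given an admissible $u$, we define
\[
 \psi_\alpha=\xi_\alpha\,\theta_j(u),\qquad M_\alpha=\int_U\psi_\alpha u,\qquad N_\alpha=\int_U\psi_\alpha u\,\nu .
\]
The $\psi_\alpha$ form a partition of unity on $\{u>0\}$ with bounded overlap. For $j\ge1$ we put $\nu_\alpha=N_\alpha/M_\alpha$, with $\nu_\alpha=0$ if $M_\alpha=0$. For $j=0$ we put $\nu_\alpha=1$.

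Fix a smooth $G\colon\R\to[0,1]$ with $G=0$ on $(-\infty,\delta]$ and $G=1$ on $[2\delta,\infty)$. Let $\zeta\colon\ol U\to[-1,1]$ be locally constant on $\{\ol u>2\delta_*\}$, and let $\zeta_\alpha=\zeta(y_\alpha)$. Since balls are connected,
\begin{equation}\label{zetaconst}
 \zeta\text{ is constant on }B_{1/8}(x)\text{ for every }x\notin Z .
\end{equation}
Our substitute for $\int_U\zeta u$ is
\begin{equation}\label{functional}
 \cF(u,\zeta)=\sum_\alpha\zeta_\alpha\,M_\alpha\,G(\nu_\alpha).
\end{equation}
The series converges absolutely because $\sum_\alpha M_\alpha=\int_Uu$.

The first variations of $M_\alpha$ and $N_\alpha$ with respect to $u$ are $M_\alpha'=\xi_\alpha T_j'(u)$ and
\begin{align}
 N_\alpha'&=\xi_\alpha T_j'(u)\,\nu+(\Delta+1)\big(\xi_\alpha T_j(u)\big)\label{Nprime}\\
 &=2\xi_\alpha T_j'\nu+\xi_\alpha T_j''|\nabla u|^2+2T_j'\nabla\xi_\alpha\cdot\nabla u+T_j\Delta\xi_\alpha+\xi_\alpha(T_j-uT_j'),\nonumber
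\end{align}
where $T_j$ and its derivatives are evaluated at $u$. Since $\sum_\alpha\xi_\alpha T_j(s)=s$, we have the two identities
\begin{equation}\label{sums}
 \sum_\alpha M_\alpha'=1,\qquad\sum_\alpha N_\alpha'=2\nu\qquad\text{on }\{u>0\}.
\end{equation}
The partial derivatives of $MG(N/M)$ with respect to $N$ and $M$ are $a(N/M)$ and $b(N/M)$, where
\[
 a(s)=G'(s),\qquad b(s)=G(s)-sG'(s).
\]
Both functions are bounded and Lipschitz. They vanish for $s\le\delta$, and $(a,b)=(0,1)$ for $s\ge2\delta$. With $a_\alpha=a(\nu_\alpha)$ and $b_\alpha=b(\nu_\alpha)$, the first variation of $\cF$ is the locally finite sum
\[
 q=\sum_\alpha\zeta_\alpha\,(a_\alpha N_\alpha'+b_\alpha M_\alpha')\qquad\text{on }\{u>0\}.
\]
Note that $a_\alpha=0$ on level $0$. The following estimate is the central step of the paper.

\begin{lemma}\label{lem:key}
For every admissible $u$ it holds that $\int_{\{u>0\}}u\,|\nabla q|^2\le C\cD(u)$.
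\end{lemma}
\begin{proof}
Almost everywhere on $\{u\ge1\}$ we have $\nabla q=\sum_k\zeta_{0k}\nabla\xi_{0k}$. This is bounded, and by \eqref{zetaconst} it vanishes outside $Z$. So Lemma \ref{lem:film} $(i)$ controls this part of the integral.

On $\{0<u<1\}$ we have $\sqrt u\,|\nabla\nu|\le g$, and $\ell_j^2\sim u$ wherever $\theta_j(u)>0$. We differentiate \eqref{Nprime}, multiply by $\sqrt u$ and use \eqref{roots}. Each resulting term is bounded by $C\psi_\alpha^{1/2}$ times either $g$ or
\[
 \Big(1+\frac{|\nabla u|}{\sqrt u}\Big)\Big(1+|\nabla^2u|+\frac{|\nabla u|^2}u\Big).
\]
The same holds for $M_\alpha'$. Hence
\begin{equation}\label{pointwise}
 u\big(|\nabla M_\alpha'|^2+|\nabla N_\alpha'|^2\big)\le C\psi_\alpha\,(g^2+\Xi^3)\qquad\text{on }\{0<u<1\}.
\end{equation}
By Lemma \ref{lem:regular} $(iii)$ the irregular points contribute at most $C\cD$.

It remains to treat the regular points with $u<1$. Each of them lies in a set $S_\alpha=\{\psi_\alpha>0\}$ of level $j\ge1$. For every such set which contains a regular point we choose one, $x=x(\alpha)$, and write $B=B^{x}$. By Lemma \ref{lem:regular} $(i)$ we have $u\sim2^{-j}$ on $B$. Therefore the balls $B^{x(\alpha)}$ of \emph{all} levels together have bounded overlap. In view of Lemma \ref{lem:film} $(i)$ it suffices to show
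\begin{equation}\label{cell}
 \int_{S_\alpha}u|\nabla q|^2\le C\int_Bg^2+C\big|B\cap Z\cap\{\nu>\tfrac\delta2\}\big| .
\end{equation}

Let $\beta$ run through the boundedly many indices for which $\psi_\beta$ does not vanish identically on $S_\alpha$. Their levels differ from $j$ by at most one. Since $\ell_j+\ell_{j-1}<\ell(x)/4$, the supports of the $\xi_\beta$ lie in $\frac12B$. Put $\bar a=a(\nu^x)$ and $\bar b=b(\nu^x)$. By \eqref{sums} we have on $S_\alpha$
\[
 \nabla q=2\zeta_\alpha\bar a\,\nabla\nu+\sum_\beta\Big[(\zeta_\beta a_\beta-\zeta_\alpha\bar a)\nabla N_\beta'+(\zeta_\beta b_\beta-\zeta_\alpha\bar b)\nabla M_\beta'\Big].
\]
Let $s_\beta=\fint_B\psi_\beta\in(0,1]$. The Cauchy-Schwarz inequality and Lemma \ref{lem:regular} $(i)$ give $\int\psi_\beta\Xi^3\le Cs_\beta^{1/2}|B|$. With \eqref{pointwise} we obtain
\begin{align}
 \int_{S_\alpha}u|\nabla q|^2\le C\int_Bg^2
 &+C|B|\sum_\beta s_\beta^{1/2}\big(|a_\beta-\bar a|^2+|b_\beta-\bar b|^2\big)\nonumber\\
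 &+C|B|\,(\bar a^2+\bar b^2)\max_\beta|\zeta_\beta-\zeta_\alpha|^2 .\label{twoterms}
\end{align}

Consider the sum. If $\beta$ has level $0$, then $j=1$ and $u(x)>\frac14$. Lemma \ref{lem:regular} $(ii)$ gives $(\bar a,\bar b)=(0,1)=(a_\beta,b_\beta)$, so this summand vanishes. If $\beta$ has positive level, we use $u\sim u(x)$ on $B$ and H\"older's inequality:
\[
 |\nu_\beta-\nu^x|\le\frac C{s_\beta}\fint_B\psi_\beta|\nu-\nu^x|\le Cs_\beta^{-1/6}\Big(\fint_B|\nu-\nu^x|^6\Big)^{1/6}\le Cs_\beta^{-1/6}\Big(\fint_Bg^2\Big)^{1/2}.
\]
As $a$ and $b$ are Lipschitz and $s_\beta^{1/2-1/3}\le1$, the sum contributes at most $C\int_Bg^2$.

The last term in \eqref{twoterms} vanishes unless $\nu^x>\delta$. By \eqref{zetaconst} it also vanishes unless $B\subset Z$, since $B$ has diameter at most $\frac1{16}$. If both conditions hold, Chebyshev's inequality gives
\[
 |B|\le\big|B\cap\{\nu>\tfrac\delta2\}\big|+\frac4{\delta^2}\int_B|\nu-\nu^x|^2\le\big|B\cap Z\cap\{\nu>\tfrac\delta2\}\big|+C\int_Bg^2 .
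\]
This proves \eqref{cell}.
\end{proof}

We return to the rescaled weak solution. A \emph{label} on $[t_1,t_2]$ is a Borel function $\sigma\colon\ol U\times[t_1,t_2]\to[-1,1]$ which is locally constant on $\{\ol u>\delta_*\}$. Fix a smooth $\chi_*\colon\R\to[0,1]$ which vanishes on $(-\infty,\frac32\delta_*]$ and equals $1$ on $[2\delta_*,\infty)$. To a label we associate
\[
 \zeta=\sigma\,\chi_*(\ol u),\qquad\cF(t)=\cF(u(t),\zeta(t)).
\]
Near every point, $\zeta$ is a constant multiple of $\chi_*(\ol u)$. In particular it is continuous.

\begin{lemma}\label{lem:derivative}
For every label we have $\cF\in W^{1,1}(t_1,t_2)$ and
\[
 \Big|\frac{d\cF}{dt}\Big|\le C\,\cD(u)^{1/2}\,\|\bF\|_2\qquad\text{a.e. in }(t_1,t_2).
\]
\end{lemma}
\begin{proof}
We first show that, in the sense of distributions,
\begin{equation}\label{chain}
 \frac{dM_\alpha}{dt}=\int_U\sqrt u\,\bF\cdot\nabla M_\alpha'\quad(j\ge0),\qquad
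 \frac{dN_\alpha}{dt}=\int_U\sqrt u\,\bF\cdot\nabla N_\alpha'\quad(j\ge1).
\end{equation}
We have $u\in L^2(H^1)$ and $\partial_tu\in L^2((H^1)')$. So for smooth $S$ the usual chain rule turns \eqref{continuity} into
\begin{equation}\label{renormalized}
 \partial_tS(u)=-\di\big(S'(u)\sqrt u\,\bF\big)+S''(u)\sqrt u\,\bF\cdot\nabla u ,
\end{equation}
in the weak sense with no-flux condition. For $S=T_j$ this gives the first identity.

For the second we take a nondecreasing $S$ with $S(s)=s$ near $\supp T_j$ and $\supp S'\subset(0,2)$. The function $z=S(u)$ has the same $N_\alpha$ and $N_\alpha'$ as $u$. By \eqref{action}, Lemma \ref{lem:bernis} and elliptic regularity, $\Xi\in L^3$ and $g\in L^2$ in space-time. Hence $z$ is bounded, $\partial_nz=0$, and
\begin{equation}\label{zregularity}
 \nabla z\in L^6,\qquad\nabla^2z\in L^3,\qquad\nabla\Delta z\in L^2\qquad\text{in space-time}.
\end{equation}
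For the last property note that $\Delta z=S'(u)(\nu-u)+S''(u)|\nabla u|^2$, and that $m$ is bounded from below on the support of $S'(u)$. In \eqref{renormalized} the field under the divergence is in $L^2$ and the last term is in $L^{3/2}$.

Let $z^h$ be a mollification of $z$ in time. Since $\partial_n\xi_\alpha=\partial_nz^h=0$, Green's formula gives
\[
 \frac d{dt}N_\alpha(z^h)=\int_UN_\alpha'(z^h)\,\partial_tz^h .
\]
We insert the mollified equation \eqref{renormalized}. The $z^h$ are uniformly bounded and converge to $z$ in measure and in the norms of \eqref{zregularity}. By \eqref{Nprime}, $N_\alpha'(z^h)\to N_\alpha'(z)$ in $L^2(H^1)\cap L^3(L^3)$, so we may pass to the limit. Wherever $N_\alpha'$ or its gradient is nonzero we have $S'(u)=1$ and $S''(u)=0$. This proves \eqref{chain}.

The function $MG(N/M)$, extended by zero, is Lipschitz on $[0,\infty)\times\R$. Hence $M_\alpha G(\nu_\alpha)$ belongs to $W^{1,1}$, with derivative $\int_U\sqrt u\,\bF\cdot\nabla(a_\alpha N_\alpha'+b_\alpha M_\alpha')$. At almost all times with $M_\alpha=0$ both expressions vanish. By \eqref{continuity} the functions $\zeta_\alpha$ are absolutely continuous, with
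\[
 |\partial_t\zeta_\alpha|\le C\int_{B_2(y_\alpha)}|\bF|,\qquad\partial_t\zeta_\alpha=0\ \text{ if }\ \ol u(y_\alpha)>2\delta_* .
\]
Due to \eqref{pointwise} we may differentiate \eqref{functional} term by term:
\[
 \frac{d\cF}{dt}=\int_{\{u>0\}}\sqrt u\,\bF\cdot\nabla q+\sum_\alpha\partial_t\zeta_\alpha\,M_\alpha G(\nu_\alpha).
\]
The integral is estimated by Lemma \ref{lem:key}.

Only indices with $\ol u(y_\alpha)\le2\delta_*$ and $\nu_\alpha>\delta$ contribute to the sum. Let $h$ be the sum of $\psi_\alpha u$ over these indices. Then $0\le h\le2$, and $h=0$ outside $Z$. On level $0$ we have $u>\frac12$ wherever $\psi_\alpha>0$. On positive levels, $\nu_\alpha>\delta$ implies $\frac\delta2M_\alpha\le\int\psi_\alpha u\,(\nu-\frac\delta2)_+$. So Lemmas \ref{lem:bernis} and \ref{lem:film} give
\[
 \int_Uh\le C\big|Z\cap\{u>\tfrac12\}\big|+C\int_{Z\cap\{\nu>\delta/2\}}(1+f)\le C\cD .
\]
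Consequently the sum is bounded by
\[
 C\int_Uh(x)\int_{B_3(x)}|\bF|\,dy\,dx\le C\|h\|_2\|\bF\|_2\le C\cD^{1/2}\|\bF\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The components $\cS_i$ are relatively open. Let $\sigma$ be the sign of $V_i(t_2)-V_i(t_1)$ on $\cS_i$, and zero outside $\cS$. After rescaling, with the same names for the end points, $\sigma$ is a label. The left side of \eqref{mainestimate} equals $\frac12\e^d\big[\int_U\sigma u\big]_{t_1}^{t_2}$.

Put $\cE_0=\e^{1-d}\Et(\p_0,\bv_0)$, so that $\cE(u(t))+\cI(t)\le\cE_0$ for all $t$. At a point $x\notin Z$ with $u(x)\ge1$ we have $\sum_\alpha\zeta_\alpha\psi_\alpha G(\nu_\alpha)=\zeta=\sigma$, by \eqref{zetaconst}. Lemma \ref{lem:film} $(ii)$ therefore yields
\[
 \Big|\cF-\int_U\zeta u\Big|\le2\int_{\{u<1\}}u+2\int_Zu\le C\cE_0,\qquad\Big|\int_U(\sigma-\zeta)u\Big|\le\int_Zu\le C\cE_0 ,
\]
the first for almost all and the second for all $t$. By Lemma \ref{lem:derivative} and \eqref{action},
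\[
 \int_{t_1}^{t_2}\Big|\frac{d\cF}{dt}\Big|\,dt\le CK\,\cI(t_2)\le CK\cE_0 .
\]
Since $t\mapsto\int_U\zeta u$ is continuous, it follows that $\big|\big[\int_U\sigma u\big]_{t_1}^{t_2}\big|\le CK\cE_0$. This is \eqref{mainestimate}. The last assertion follows from Lemma \ref{lem:film} $(ii)$, because $\{\ol u\le\delta_*\}\subset Z$.
\end{proof}

\subsection{Stability of Pinned Drops}

In this subsection constants may also depend on the sets $A_i$ and on $\lambda_0,\lambda,\Lambda$, and $\e$ is small. We keep the names $W$ and $\chi_i$ after rescaling. For $\p\in\cK$ with rescaled function $u$ we define the excess
\[
 \cX(u)=\e^{1-d}\big(\Ef(\p)+\Pi(\p)-e_\e\big)\ge0 .
\]
If $\tilde u$ also stems from a function in $\cK$, then
\begin{equation}\label{almostmin}
 \cE(u)\le\cE(\tilde u)+\e\Lambda\|u-\tilde u\|_1+\cX(u).
\end{equation}
As in Kohn and Sternberg \cite{KS89}, $\Gamma$-convergence gives $\limsup_{\e\to0}e_\e\le\frac\pi2\Per(A)$. Together with compactness and \eqref{pinned} it also shows that
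\[
 \omega(\e):=\sup\{\|\p-\p_A\|_1:\p\in\cK,\ \cX(u)\le1\}\longrightarrow0\qquad\text{as }\e\to0 .
\]

We need two further facts. A small excess keeps the gap $W$ clear, and the error between $\cF$ and the volume is controlled by excess and dissipation. The first fact is a density estimate of the type of Caffarelli and C\'ordoba \cite{CC95}.

\begin{lemma}\label{lem:excess}
There is a $c_1\in(0,1]$ such that for small $\e$ and $\p\in\cK$:
\begin{enumerate}
 \item[(i)] If $\cX(u)\le c_1$, then $\ol u\le\delta_*/2$ on $W$.
 \item[(ii)] Let $u$ be admissible, $\|\p-\p_A\|_1\le\lambda$ and $2\e\Ef(\p)\le\lambda$. Let $\sigma\colon\ol U\to[-1,1]$ be measurable and locally constant on $\{\ol u>\delta_*\}$, and let $\zeta=\sigma\chi_*(\ol u)$. Then
 \[
  \int_Zu+\Big|\cF(u,\zeta)-\int_U\sigma u\Big|\le C\big(\cX(u)+\cD(u)\big).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
ad $(i)$: Suppose that $\ol u(x_0)>\delta_*/2$ for some $x_0\in W$. Fix $\lambda_1\in(0,\lambda_0]$, independent of $\e$ and $x_0$, with $|B_{\lambda_1/\e}(x_0)|\le|U|/2$. For integers $r$ with $2\le r\le\lambda_1/\e-1$ put
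\[
 Y(r)=\int_{B_r(x_0)}(|\nabla u|^2+u),\qquad e(r)=\frac12\int_{B_r(x_0)}(|\nabla u|^2+m),
\]
and $\partial Y(r)=Y(r+1)-Y(r)$. These balls do not meet the rescaled set $A$. Therefore
\begin{equation}\label{Ybounds}
 Y(r)\ge c,\qquad\e^dY(r)\le\omega(\e)+C\e .
\end{equation}
Let $\chi$ be a $1$-Lipschitz cut-off which equals $1$ on $B_r$ and $0$ outside $B_{r+1}$. The function $\tilde u=(1-\chi)u$ is allowed in \eqref{almostmin}, which gives
\[
 e(r)\le C\,\partial Y(r)+\e\Lambda Y(r)+c_1 .
\]

Next let $\Phi(s)=\int_0^s\sqrt{\tau(2-\tau)}\,d\tau$ and $Q=e(r)+\partial Y(r)$. Young's inequality yields $\|\nabla\Phi(\chi u)\|_1\le CQ$. The function $\Phi(\chi u)$ vanishes on half of $U$, so the scale invariant Sobolev inequality in $W^{1,1}(U)$ gives $|B_r\cap\{u\ge1\}|\le CQ^{d/(d-1)}$. Since $u\le m$ on $\{u<1\}$, we get $Y(r)\le C(Q+Q^{d/(d-1)})$. With $Y(r)\ge c$ this implies
\[
 Y(r)^{1-1/d}\le CQ\le C\big(\partial Y(r)+\e\Lambda Y(r)+c_1\big).
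\]
By \eqref{Ybounds} the last two terms can be absorbed if $\e$ and $c_1$ are small. Using $Y(r)\ge c$ once more, we obtain $Y(r+1)^{1/d}\ge Y(r)^{1/d}+c$. For the largest $r$ this gives $\e^dY(r)\ge c$, which contradicts \eqref{Ybounds} for small $\e$.

ad $(ii)$: Let $\Theta\colon\R\to[0,1]$ be Lipschitz with $\Theta=1$ on $(-\infty,3\delta]$ and $\Theta=0$ on $[4\delta,\infty)$, and set
\[
 z=\Theta(\nu)\,(1-\theta_0(u))\,u\in[0,1].
\]
We have $|\theta_0'|^2\le C(1-\theta_0)$. So Lemma \ref{lem:bernis} gives
\[
 |\nabla z|^2\le Cg^2+Cz\,(1+f^{1/3})\le C(z+f)\qquad\text{in }P .
\]
The same bound holds for the gradient of $zH_k(u)$, uniformly in $k$. Hence $z\in H^1(U)$.

Since $\e^d\int z\le2\e\Ef(\p)\le\lambda$, we may use $\tilde u=u-\tau z$ with $0<\tau\le1$ in \eqref{almostmin}. The energy is quadratic, so
\[
 \cE(u-\tau z)=\cE(u)-\tau\int_U(1-\nu)z+\frac{\tau^2}2\int_U(|\nabla z|^2-z^2).
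\]
As $1-\nu\ge\frac12$ on $\{z>0\}$, it follows that
\[
 \frac\tau2\int z\le C\tau^2\Big(\int z+\cD\Big)+\e\Lambda\tau\int z+\cX .
\]
Fixing a small $\tau$, we conclude $\int z\le C(\cX+\cD)$.

We have $z=u$ wherever $\nu\le3\delta$ and $u\le\frac12$. So Lemma \ref{lem:film} $(i)$ yields $\int_Zu\le\int z+C\cD$. By \eqref{zetaconst},
\[
 \Big|\cF(u,\zeta)-\int_U\sigma u\Big|\le2\int_Zu+\sum_{\alpha:\ \nu_\alpha<2\delta}M_\alpha .
\]
All indices in this sum have positive level and satisfy $\delta M_\alpha\le\int\psi_\alpha u\,(3\delta-\nu)_+$. Hence the sum is at most $C\int z(1+f^{1/3})\le C\int z+C\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We work in rescaled time and put $\cX_0=\e^{1-d}X_0$. We choose $c$ so small that $4\cX_0\le c_1$, $\omega(\e)<\lambda$ and $2\e\Et(\p_0,\bv_0)\le\lambda$. Consider a time $t$ such that
\begin{equation}\label{bootstrap}
 \|\p-\p_A\|_1\le\lambda\quad\text{ and }\quad\ol u\le\delta_*\text{ on }W\qquad\text{throughout }[0,t],
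\end{equation}
and set $\cY(t)=\sup_{[0,t]}\cX(u)+\cI(t)$, which is finite.

Let $\sigma=\sum_i\pm\chi_i$ with arbitrary signs. This function is locally constant outside $W$, so by \eqref{bootstrap} it is a label on $[0,t]$. Its gradient is bounded and supported in $W\subset Z$. For $y=\int_U\sigma u$, equation \eqref{continuity} and Lemma \ref{lem:excess} $(ii)$ give, almost everywhere in $(0,t)$,
\[
 \Big|\frac{dy}{dt}\Big|\le C\|\bF\|_2\,(\cX+\cD)^{1/2},\qquad|y-\cF|\le C(\cX+\cD).
\]
By the first estimate and \eqref{action}, $y$ varies by at most $CK\cY(t)$ on every subinterval of length at most $2$. If $t>2$, we choose $t_1\in(0,1)$ and $t_2\in(t-1,t)$, outside the exceptional null sets, with $\cD(u(t_i))\le\cY(t)$. The second estimate and Lemma \ref{lem:derivative} then give $|y(t_2)-y(t_1)|\le CK\cY(t)$. In both cases $|y(t)-y(0)|\le CK\cY(t)$. With the right choice of signs this means
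\begin{equation}\label{volumes}
 \sum_{i=1}^N|V^i(\p(t))-V^i(\p_0)|\le CK\e^d\,\cY(t).
\end{equation}

We use \eqref{volumes} to bound the change of $\Pi$ and add the energy inequality \eqref{energy}:
\[
 \cX(u(t))+\cI(t)\le\cX_0+C\Lambda K\e\,\cY(t).
\]
The same holds at all earlier times. Hence $\cY(t)\le2\cX_0+2C\Lambda K\e\,\cY(t)$, and for small $K\e$ we obtain
\[
 \cY(t)\le4\cX_0\le c_1 .
\]
By the definition of $\omega$ and Lemma \ref{lem:excess} $(i)$, we have $\|\p-\p_A\|_1\le\omega(\e)<\lambda$ and $\ol u\le\delta_*/2$ on $W$ throughout $[0,t]$. These stronger inequalities hold initially, and both quantities are continuous in time. Therefore \eqref{bootstrap} holds for every $t$. The estimate for the volumes follows from \eqref{volumes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG13} H.~Abels, D.~Depner, H.~Garcke, \emph{On an incompressible Navier-Stokes/Cahn-Hilliard system with degenerate mobility}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1175--1190; arXiv:1210.1011.

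\bibitem{AGG12} H.~Abels, H.~Garcke, G.~Gr\"un, \emph{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci. 22 (2012), 1150013.

\bibitem{ABC94} N.~D.~Alikakos, P.~W.~Bates, X.~Chen, \emph{Convergence of the Cahn-Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. 128 (1994), 165--205.

\bibitem{Ber96a} F.~Bernis, \emph{Finite speed of propagation and continuity of the interface for thin viscous flows}, Adv. Differential Equations 1 (1996), 337--368.

\bibitem{Ber96b} F.~Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996.

\bibitem{BDGG98} M.~Bertsch, R.~Dal Passo, H.~Garcke, G.~Gr\"un, \emph{The thin viscous flow equation in higher space dimensions}, Adv. Differential Equations 3 (1998), 417--440.

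\bibitem{BE91} J.~F.~Blowey, C.~M.~Elliott, \emph{The Cahn-Hilliard gradient theory for phase separation with non-smooth free energy. Part I}, European J. Appl. Math. 2 (1991), 233--280.

\bibitem{Caf98} L.~A.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CC95} L.~A.~Caffarelli, A.~C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.

\bibitem{CEN96} J.~W.~Cahn, C.~M.~Elliott, A.~Novick-Cohen, \emph{The Cahn-Hilliard equation with a concentration dependent mobility: motion by minus the Laplacian of the mean curvature}, European J. Appl. Math. 7 (1996), 287--301.

\bibitem{CNP23} E.~A.~Carlen, A.~Novick-Cohen, L.~Peres Hari, \emph{Connecting the deep quench obstacle problem with surface diffusion via their steady states}, arXiv:2312.11098.

\bibitem{CGR26} M.~Conti, A.~Giorgini, G.~Ricchi, \emph{Global weak solutions to the Cahn-Hilliard equation with degenerate mobility and singular diffusion}, arXiv:2608.06371.

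\bibitem{DD14} S.~Dai, Q.~Du, \emph{Coarsening mechanism for systems governed by the Cahn-Hilliard equation with degenerate diffusion mobility}, Multiscale Model. Simul. 12 (2014), 1870--1889.

\bibitem{EG96} C.~M.~Elliott, H.~Garcke, \emph{On the Cahn-Hilliard equation with degenerate mobility}, SIAM J. Math. Anal. 27 (1996), 404--423.

\bibitem{GT01} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gru01} G.~Gr\"un, \emph{On Bernis' interpolation inequalities in multiple space dimensions}, Z. Anal. Anwendungen 20 (2001), 987--998.

\bibitem{GW82} M.~Gr\"uter, K.-O.~Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{HH77} P.~C.~Hohenberg, B.~I.~Halperin, \emph{Theory of dynamic critical phenomena}, Rev. Mod. Phys. 49 (1977), 435--479.

\bibitem{KO02} R.~V.~Kohn, F.~Otto, \emph{Upper bounds on coarsening rates}, Comm. Math. Phys. 229 (2002), 375--395.

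\bibitem{KS89} R.~V.~Kohn, P.~Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{LP02} R.~S.~Laugesen, M.~C.~Pugh, \emph{Energy levels of steady states for thin-film-type equations}, J. Differential Equations 182 (2002), 377--415.

\bibitem{LMS16} A.~A.~Lee, A.~M\"unch, E.~S\"uli, \emph{Sharp-interface limits of the Cahn-Hilliard equation with degenerate mobility}, SIAM J. Appl. Math. 76 (2016), 433--456.

\bibitem{LP90} P.-L.~Lions, F.~Pacella, \emph{Isoperimetric inequalities for convex cones}, Proc. Amer. Math. Soc. 109 (1990), 477--485.

\bibitem{Mag12} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mod87} L.~Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), 123--142.

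\bibitem{YZF07} P.~Yue, C.~Zhou, J.~J.~Feng, \emph{Spontaneous shrinkage of drops and mass conservation in phase-field simulations}, J. Comput. Phys. 223 (2007), 1--9.

\end{thebibliography}

\end{document}
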